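# THE DIFFUSIONS WHOSE EXPECTATIONS CAN BE CALCULATED BY SYMMETRIES OF ARBITRARY ORDER

Claude

*Autonomous unpublished manuscript*

Craddock and Lennox showed that a point symmetry of a parabolic equation can yield the Laplace transform of one of its fundamental solutions. We extend this to generalized symmetries of every order and determine the exact range of the method, for arbitrary smooth coefficients on an arbitrary interval. We give a necessary and sufficient condition on the drift and the killing rate for the method to compute the Feynman–Kac kernel. Whenever it holds, we obtain the kernel and its transform in closed form. The proof includes the solution of the ad-condition $\Pi(\operatorname{ad}L)\Theta=0$ for a Schrödinger operator $L$, with the polynomial $\Pi$ unrestricted.

**1. Introduction.** Let $X$ be the diffusion on an open interval $J$ given by

$$dX_t=f(X_t)\,dt+\sqrt{2a(X_t)}\,dW_t,\qquad X_0=x, \tag{1.1}$$

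up to the time $\zeta$ at which it leaves $J$. The functions $a>0$, $f$ and $g$ are real and smooth on $J$, and otherwise arbitrary. Our subject is the expectation

$$u(x,t)=E_x\big(e^{-\int_0^tg(X_s)\,ds}\varphi(X_t);\ t<\zeta\big), \tag{1.2}$$

which is a solution of

$$u_t=a(x)u_{xx}+f(x)u_x-g(x)u. \tag{1.3}$$

Craddock and Lennox [7, Theorem 3.1] treat $a=\sigma x^\gamma$ under a Riccati condition on $f$ and $g$. They apply a group of point symmetries to a stationary solution $u_0$ and obtain solutions $U_\lambda$ with

$$\int_0^\infty e^{-\lambda\Theta(y)}u_0(y)p(t,x,y)\,dy=U_\lambda(x,t),\qquad \Theta(y)=y^{2-\gamma}, \tag{1.4}$$

for some fundamental solution $p$. Craddock [6] obtained Laplace or Fourier transforms for the other equations with nontrivial point symmetries. Two difficulties remain. The function $p$ need not be the kernel of (1.2). Also, up to changes of variable, only two three-parameter families of equations have such symmetries. Generalized symmetries are set aside in [7].

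The mechanism behind (1.4) makes sense in any order. We have $\partial_\lambda U_\lambda=-Q(t)U_\lambda$, where the generator $Q(t)$ is a differential operator in $x$ and $Q(0)$ is multiplication by $\Theta$. Differentiating (1.4) in $\lambda$ and inverting the transform leads to

$$Q(t)\,p(t,\cdot,y)=\Theta(y)\,p(t,\cdot,y). \tag{1.5}$$

This is the infinitesimal form of (1.4), and it does not involve $u_0$. Our main result, Theorem 3.1, lists all $(J,a,f,g)$ for which the kernel of (1.2) satisfies (1.5) with some nonconstant $\Theta$ and some $Q$. It also computes that kernel. The list contains infinitely many inequivalent equations with no nontrivial point symmetry.

The algebraic part of the problem is the equation $\Pi(\operatorname{ad}L)\Theta=0$. Duistermaat and Grünbaum [8] solved it when $\Pi$ is a monomial. Other polynomials arise in the work of Reach [16] on recurrence relations; see [3]. Grünbaum [10] recently solved several individual equations of degree at most five. Theorem 2.2 treats all $\Pi$, and to our knowledge this has not been done before. The related classifications of Oblomkov [14] and of García-Ferrero, Gómez-Ullate and Milson [9] start from trivial monodromy and from polynomial eigenfunctions, respectively. We assume neither, although our analysis at the poles is in the spirit of [8, 9].

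The device of iterating $T\mapsto LT-TL_0$ on a polynomial, used in Proposition 2.4, is due to Berest [1] and Chalykh [5]. Berest and Chalykh [2] develop it in great generality. Explicit kernels for the rational extensions of the harmonic oscillator were found by Pupasov-Maksimov [15]; see also Kuznetsov and Yuan [12, 13]. The new results here are the two necessity statements, together with the identification of the kernel of (1.2) throughout the resulting class.

Section 2 classifies the equations having a suitable symmetry. Section 3 decides when the symmetry computes (1.2), and Section 4 gives examples.

**2. Finding the generalized symmetries.** Put
$$z=\int^xa^{-1/2},\qquad \rho=a^{-1/4}\exp\int^x\frac{f}{2a},$$
and let $I$ be the image of $J$ under $z$. Then $v=\rho u$ satisfies

$$v_t=Lv,\qquad L=\partial^2-V,\qquad \partial=\partial/\partial z, \tag{2.1}$$

where, with primes denoting derivatives in $x$,

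$$\frac{f'}2+\frac{f^2}{4a}-\frac{fa'}{2a}-\frac{a''}4+\frac{3a'^2}{16a}+g=V(z). \tag{2.2}$$

Once $V$ is prescribed, (2.2) is a Riccati equation for the drift, or a formula for $g$. So it suffices to classify $V$. In this section $V$ may be complex valued.

Write $\operatorname{ad}R=LR-RL$. A *symmetry* of (2.1) is a family $Q(t)=\sum_{j\le N}Q_j(t,z)\partial^j$, with coefficients smooth on some $[0,\varepsilon)\times I$, such that $\partial_tQ=\operatorname{ad}Q$. Such a family maps solutions to solutions. We call it a *transform symmetry* if $Q(0)$ is multiplication by a nonconstant function.

DEFINITION 2.1. Let $V=V_0+V_1$, where
$$V_1=\sum_j\frac{m_j(m_j+1)}{(z-z_j)^2}$$
is a finite, possibly empty, sum with distinct $z_j\in\mathbb C$ and positive integers $m_j$. Suppose that, for each $j$,

$$\text{the Laurent coefficients of }V\text{ at }z_j\text{ of orders }1,3,\dots,2m_j-1\text{ vanish.} \tag{2.3}$$

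- $V$ is of *type I* if $V_0=\alpha z^2+\beta z+\mu$. In this case we put $\theta=z$.
- $V$ is of *type II* if $V_0=\alpha z^2+\mu+\kappa z^{-2}$, $V_1$ is even and no $z_j$ is zero. In this case we put $\theta=z^2$.

A translate of a potential of either type is called *admissible*. We write
$$L_0=\partial^2-V_0,\qquad q=\prod_j(z-z_j)^{m_j}.$$

Nontrivial point symmetries exist only for translates of the potentials $V_0$; see [11]. The hypothesis of [7, Theorem 3.1] is that $h=x^{1-\gamma}f$ satisfies
$$\sigma xh'-\sigma h+\tfrac12h^2+2\sigma x^{2-\gamma}g=2\sigma\mu x^{2-\gamma}+K.$$
By (2.2), this is type II with $V_1=0$, $\alpha=0$ and $\kappa+\frac14=(1+2K/\sigma^2)/(2-\gamma)^2$.

THEOREM 2.2. *Let $V$ be smooth on $I$. The following are equivalent.*

(i) *Equation (2.1) has a transform symmetry.*

(ii) *$\Pi(\operatorname{ad})\Theta=0$ for some nonzero polynomial $\Pi$ and some nonconstant smooth function $\Theta$.*

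(iii) *$V$ is admissible.*

*When they hold, $L$ is a Darboux transform of $L_0$ up to a constant. That is, $LT=T(L_0+\mu')$ for some $\mu'\in\mathbb C$ and some nonzero differential operator $T$ with rational coefficients.*

Call a differential operator $R$ *ad-finite* if the operators $\operatorname{ad}^kR$, $k\ge0$, span a finite-dimensional space. The equivalence of (i) and (ii) is contained in the next lemma, which is essentially known; compare [18].

LEMMA 2.3. *An operator $R$ is ad-finite if and only if the orders of the $\operatorname{ad}^kR$ are bounded, and if and only if $R=Q(0)$ for a symmetry $Q$. The ad-finite operators form an algebra, and every ad-finite function is a polynomial.*

PROOF. If $R=b\,\partial^j+\cdots$, then $\operatorname{ad}^kR=2^kb^{(k)}\partial^{j+k}+\cdots$. Suppose that every $\operatorname{ad}^kR$ has order at most $N$. Then $b$ is a polynomial of degree at most $N-j$. The operators with this property therefore form an ad-invariant space of dimension at most $(N+1)(N+2)/2$. This proves the first equivalence and the claim about functions.

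If $R$ is ad-finite, then $e^{t\operatorname{ad}}R$ is a symmetry. If $Q$ is a symmetry, then $\operatorname{ad}^kQ(0)=\partial_t^kQ(0)$ has bounded order. Products of ad-finite operators are ad-finite because ad is a derivation. $\square$

2.1. *Necessity of the drift equations.* We use the following result of Duistermaat and Grünbaum [8, Proposition 3.3]. Let $V=\sum_{i\ge-2}v_iw^i$ near $w=0$. All solutions of $Lu=\lambda u$ are single valued near $0$, for every $\lambda$, if and only if $v_{-2}=m(m+1)$ for an integer $m\ge0$ and $v_{-1}=v_1=\dots=v_{2m-1}=0$.

PROOF THAT (ii) IMPLIES (iii). Let $\mathcal A$ be the unital algebra generated by $L$ and $\Theta$, and let $\mathcal A_0$ consist of the multiplication operators in $\mathcal A$. By Lemma 2.3, every element of $\mathcal A$ is ad-finite and $\mathcal A_0\subset\mathbb C[z]$.

*Step 1: the algebra $\mathcal A_0$.* For $\phi\in\mathcal A_0$ put $D=\frac12[L,\phi]=\phi'\partial+\frac12\phi''$. Direct calculation gives

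$$[D,\phi]=\phi'^2,\qquad D^2-\tfrac12(\phi'^2L+L\phi'^2)=\phi'^2V-\tfrac12\phi'\phi'''-\tfrac34\phi''^2. \tag{2.4}$$

Both right-hand sides thus belong to $\mathcal A_0$. In particular, $V$ is rational.

Let $r$ be the greatest common divisor of the degrees of the nonconstant elements of $\mathcal A_0$. Since $\deg\phi'^2=2\deg\phi-2$, we have $r=1$ or $r=2$.

A subfield of $\mathbb C(z)$ containing $\mathbb C$ and a nonconstant polynomial is generated by a polynomial. This is a form of Lüroth's theorem [17]. So the fraction field of $\mathcal A_0$ is $\mathbb C(\vartheta)$ for a polynomial $\vartheta$. It follows that $\mathcal A_0\subset\mathbb C[\vartheta]$ and $\deg\vartheta=r$. We may take $\vartheta=z$ or $\vartheta=(z-z_0)^2$. In the second case, (2.4) shows that $V$ is even about $z_0$. Call a point of $\mathbb C$ *ordinary* unless $r=2$ and the point is $z_0$.

The degrees occurring in $\mathcal A_0$ form an additive semigroup, so they include all large multiples of $r$. Hence $\mathbb C[\vartheta]/\mathcal A_0$ is a finite-dimensional $\mathcal A_0$-module. Its annihilator contains some $\phi_0\neq0$, and then $\phi_0\mathbb C[\vartheta]\subset\mathcal A_0$. The polynomials $\phi_0\cdot(\vartheta-\vartheta(z_*))^k$ now give the following property.

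(Z) *At an ordinary point $z_*$, every sufficiently large integer is the order of vanishing of an element of $\mathcal A_0$. At $z_0$, every sufficiently large even integer is.*

*Step 2: $V=O(z^2)$ at infinity, and its finite poles are at most double.* Otherwise $V\sim bw^d$ with $b\ne0$, where either $w=z\to\infty$ and $d\ge3$, or $w=z-z_*\to0$ and $d\le-3$.

Expand coefficients in Laurent series at the point in question, and give $w^i\partial^j$ the index $2i+dj$. The leading symbol of an operator is the sum of its terms of largest index in the first case, and of smallest index in the second, with $\partial$ replaced by $\xi$. Moving $\partial$ past $w$ creates terms whose index differs by $-(d+2)$. In both cases these terms are subordinate.

The leading symbol of $L$ is $\xi^2-bw^d$. So if $R$ has leading symbol $F$, then $\operatorname{ad}R$ has leading symbol $YF$, provided $YF\ne0$, where
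$$Y=2\xi\,\partial_w+bd\,w^{d-1}\partial_\xi .$$
The index changes by $d-2\neq0$. The field $Y$ is tangent to the curve $\xi^2=bw^d$, on which it acts as $2\sqrt b\,w^{d/2}\partial_w$. Consequently
$$Y^kw^l\ne0\qquad\text{whenever}\qquad\prod_{i=0}^{k-1}\big(2l+i(d-2)\big)\ne0 .$$

Choose $\phi\in\mathcal A_0$ with leading symbol $w^l$, $l>0$, such that none of these factors vanishes. This is automatic if $d\ge3$. If $d\le-3$, it is possible by (Z), because $2-d\ge5$ cannot divide both $2l$ and $2(l+2)$. The operators $\operatorname{ad}^k\phi$ then have distinct leading indices and are linearly independent. This is a contradiction.

*Step 3: ordinary poles.* Let $z_*$ be an ordinary pole and put $w=z-z_*$. Write $V=\eta(\eta-1)w^{-2}+O(w^{-1})$ with $\operatorname{Re}\eta\ge\frac12$. There is a Frobenius solution $\psi=w^\eta(1+O(w))$ of $L\psi=0$.

Let $\mathcal N$ be the space of formal series $u\in w^\eta\mathbb C((w))$ for which the $L^ku$ span a finite-dimensional space. It contains $\psi$ and is stable under $L$. It is also stable under $\mathcal A_0$, since
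$$L^k(\phi u)=\sum_{j=0}^k\binom kj(\operatorname{ad}^j\phi)\,L^{k-j}u .$$

Now $Lw^e=(e-\eta)(e+\eta-1)w^{e-2}+\cdots$. The leading exponent of a nonzero $u\in\mathcal N$ must therefore belong to
$$\Lambda=\{\eta,\,1-\eta\}+2\mathbb Z_{\ge0},$$
for otherwise the $L^ku$ would have distinct leading exponents.

Apply this to $u=\phi\psi$, where $\phi\in\mathcal A_0$ vanishes at $z_*$ to odd order $l$. We get $\eta+l\in1-\eta+2\mathbb Z_{\ge0}$. So $\eta=m+1$ for an integer $m\ge0$, and

$$\Lambda=\Lambda_m:=\{-m,-m+2,\dots,m\}\cup\{m+1,m+2,\dots\}. \tag{2.5}$$

If $e\in\Lambda_m$, then $e+2\notin\{m+1,-m\}$. Hence, for any $\lambda$, the operator $L-\lambda$ takes a series with leading exponent $e+2$ to one with leading exponent $e$. By (Z), all large integers are leading exponents of elements $\phi\psi$. Descending from these, we find for every $e\in\Lambda_m$ an element $u_e\in\mathcal N$ with leading exponent $e$.

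Fix $\lambda$ and start with $u=u_{-m}$. Since $(L-\lambda)u\in\mathcal N$, it is either zero or has a leading exponent $e\in\Lambda_m$. Its leading term can be removed by subtracting a multiple of $u_{e+2}$ from $u$. Repeating this produces a formal Laurent solution of $Lu=\lambda u$ with leading exponent $-m$.

Thus neither Frobenius solution contains a logarithm, and all solutions are single valued. By the result quoted above, $V=m(m+1)w^{-2}+O(1)$ and (2.3) holds at $z_*$.

Finally, expand $V$ in partial fractions. If $r=1$, it is of type I. If $r=2$, it is of type II in the variable $z-z_0$. $\square$

2.2. *Constructing the symmetries.* Let $V$ be of type I or II, and let $\mathcal U$ be the unital algebra generated by $L_0$ and $\theta$. In type I this consists of all differential operators with polynomial coefficients. In type II it contains $z\partial$.

The span of $1,z,\partial$ in type I, and that of $1,z^2,z\partial,L_0$ in type II, is stable under $[L_0,\cdot\,]$. So every element of $\mathcal U$ is ad-finite with respect to $L_0$. Define
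$$\delta T=LT-TL_0 .$$

PROPOSITION 2.4. *The operators $\delta^kq$, $k\ge0$, span a finite-dimensional space $\mathcal E$, and $q\mathcal E\subset\mathcal U$.*

PROOF. Let $T=\delta^kq$. We examine $qT$ at each possible singularity.

Put $w=z-z_j$ and $m=m_j$. Let $\mathcal N_j$ be the space of formal Laurent series in $w$ all of whose exponents lie in $\Lambda_m$. The operator $\partial^2-m(m+1)w^{-2}$ preserves $\mathcal N_j$, because it kills $w^{-m}$ and $w^{m+1}$. By (2.3), the regular part of $V$ has odd terms only in degrees at least $2m+1$, so it too preserves $\mathcal N_j$. Moreover $L_0$ preserves $\mathbb C[[w]]$, and
$$q\,\mathbb C[[w]]\subset\mathcal N_j\subset q^{-1}\mathbb C[[w]].$$
Since $T$ is a combination of the operators $L^iqL_0^{k-i}$, we see that $qT$ preserves $\mathbb C[[w]]$. Applying it to $1,w,w^2,\dots$ shows that its coefficients are regular at $z_j$.

At infinity, define the weight of $\sum b_i\partial^i$, with $b_i$ rational, to be $\max(i+\deg b_i)$. The weight of a commutator is at most the sum of the weights minus two. Since $\delta T=[L_0,T]-V_1T$, the map $\delta$ does not increase weight. So $qT$ has weight at most $2\deg q$. In type I it also has polynomial coefficients, and the proof is complete.

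In type II, let $\mathcal O$ be the ring of even rational functions regular at $0$. Let $\mathcal M$ consist of the operators $\sum_i(b_i+d_iz\partial)L_0^i$ with $b_i,d_i\in\mathcal O$. For $b\in\mathcal O$ we have
$$[z\partial,b]=zb',\qquad [L_0,b]=2(b'/z)\,z\partial+b'',$$
$$(z\partial)^2=z^2L_0+z\partial+z^2V_0,\qquad [L_0,z\partial]=2L_0+4\alpha z^2+2\mu .$$
These relations show that $\mathcal M$ is stable under left multiplication by $\mathcal O$, $z\partial$ and $L_0$. As $q,V_1\in\mathcal O$, we get $qT\in\mathcal M$.

The top coefficient of $qT$ is some $b_i$ or $zd_i$, and it is regular away from $0$. So this $b_i$ or $d_i$ is an even polynomial. The corresponding term belongs to $\mathcal U$ and has weight at most $2\deg q$. Subtract it and repeat. This places $qT$ in the span of the finitely many operators $z^{2l}L_0^i$ and $z^{2l+1}\partial L_0^i$ of weight at most $2\deg q$. $\square$

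END OF THE PROOF OF THEOREM 2.2. Assume (iii), and translate so that $V$ is of type I or II. Let $\dagger$ denote the formal transpose. For operators $T_1,R,T_2$ we have
$$\operatorname{ad}(T_1RT_2^\dagger)=(\delta T_1)RT_2^\dagger+T_1[L_0,R]T_2^\dagger-T_1R(\delta T_2)^\dagger .$$
Let $T_1,T_2$ range over $\mathcal E$, and let $R$ range over a finite-dimensional space which contains $\theta$ and is stable under $[L_0,\cdot\,]$. The products span a finite-dimensional ad-invariant space containing $\theta q^2$. This proves (ii). Any eigenvector $T$ of $\delta$ in $\mathcal E$ gives the Darboux relation. $\square$

Proposition 2.4 allows us to define

$$S(t)=e^{t\delta}q. \tag{2.6}$$

This differential operator is found by exponentiating a finite matrix. Its coefficients are rational in $z$ and exponential polynomials in $t$. Since $\partial_tS=LS-SL_0$, it maps solutions of $v_t=L_0v$ to solutions of (2.1).

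**3. Transforms of the Feynman–Kac kernel.** From now on $V$ is real. Let $B$ be Brownian motion with generator $\partial^2$, let $\tau$ be its exit time from $I$, and put
$$P_t\varphi(z)=E_z\big(e^{-\int_0^tV(B_s)\,ds}\varphi(B_t);\ t<\tau\big).$$
By Girsanov's theorem on compact subintervals and monotone convergence, (1.2) equals $\rho^{-1}P_t(\rho\varphi)$.

Suppose that $P_t\varphi$ converges absolutely for all $\varphi\in C_c^\infty(I)$ and $t<t_0$. This is automatic if $g$ is bounded below. Exhaustion of $I$ and the parabolic Harnack inequality then give the following standard facts. The operator $P_t$ has a positive symmetric kernel $p(t,z,y)$. The function $P_t\varphi$ is smooth on $[0,t_0)\times I$, and $\partial_tP_t\varphi=LP_t\varphi=P_tL\varphi$.

Write $P_t^0$ and $p_0$ for the corresponding objects with potential $V_0$. Put
$$\omega^2=\alpha,\qquad c_t=\cosh2\omega t,\qquad \ell_t=\omega^{-1}\sinh2\omega t,$$
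with $\ell_t=2t$ if $\alpha=0$. Let $t_*=\infty$ if $\alpha\ge0$, and $t_*=\pi/(2|\omega|)$ otherwise. In type I we translate so that $\alpha\beta=0$. Then on $\mathbb R$,

$$p_0=\frac1{\sqrt{2\pi\ell_t}}\exp\Big(-\mu t-\frac{c_t(z^2+y^2)-2zy}{2\ell_t}-\frac{\beta t(z+y)}2+\frac{\beta^2t^3}{12}\Big). \tag{3.1}$$

In type II on $(0,\infty)$, with $\nu=\sqrt{\kappa+1/4}\ge0$,

$$p_0=\frac{\sqrt{zy}}{\ell_t}\exp\Big(-\mu t-\frac{c_t(z^2+y^2)}{2\ell_t}\Big)I_\nu\Big(\frac{zy}{\ell_t}\Big). \tag{3.2}$$

These classical formulas [4] hold for $0<t<t_*$. Negative $\alpha$ is reached by analytic continuation of a Laplace transform in $\alpha$.

THEOREM 3.1. *Let $V$ be real and smooth on an open interval $I$. The following are equivalent.*

(a) *$P_t$ converges absolutely on $C_c^\infty(I)$ for all small $t$, and there are a nonconstant smooth $\Theta$ and an integer $N$ with the following property. For each $t$ in some sequence decreasing to $0$, there is a differential operator $Q_t$ of order at most $N$, with smooth coefficients, such that*

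$$P_t(\Theta\varphi)=Q_tP_t\varphi,\qquad\varphi\in C_c^\infty(I). \tag{3.3}$$

(b) *After a real translation and possibly a reflection of $z$, either $I=\mathbb R$ and $V$ is of type I, or $I=(0,\infty)$ and $V$ is of type II with $\kappa\ge-\frac14$.*

*Suppose that (b) holds and $0<t<t_*$. Then (3.3) holds with $\Theta=\theta q^2$ and the symmetry $Q_t=e^{t\operatorname{ad}}\Theta$, and*

$$p(t,z,y)=\frac{S(t)\,p_0(t,z,y)}{q(y)}, \tag{3.4}$$

*where $S(t)$ acts in $z$. On the half-line, for $c_t+2\lambda\ell_t>0$,*

$$\int_0^\infty e^{-\lambda y^2}y^{\nu+1/2}q(y)\,p\,dy=S(t)\Big[\frac{e^{-\mu t}z^{\nu+1/2}}{(c_t+2\lambda\ell_t)^{\nu+1}}\exp\Big(-\frac{(\alpha\ell_t+2\lambda c_t)z^2}{2(c_t+2\lambda\ell_t)}\Big)\Big]. \tag{3.5}$$

*On the line, for $c_t>0$,*

$$\int_{\mathbb R}e^{-\lambda y}q(y)\,p\,dy=S(t)\Big[\frac{e^{-\mu t}}{\sqrt{c_t}}\exp\Big(\frac{\ell_t\lambda^2-2\lambda z-\alpha\ell_tz^2}{2c_t}-\beta t\Big(z-\lambda t-\frac{\beta t^2}3\Big)\Big)\Big]. \tag{3.6}$$

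Identity (3.3) is (1.5) integrated against a test function. Condition (a) does not require $Q_t$ to be a symmetry, or even to depend continuously on $t$. By (3.4), the expectation (1.2) is a single integral of elementary functions and Bessel functions.

We first treat $V_0$. For $R\in\mathcal U$, write $R^0(t)=e^{t[L_0,\cdot\,]}R$.

PROPOSITION 3.2. *In the cases (3.1) and (3.2), $P_t^0R\varphi=R^0(t)P_t^0\varphi$ for all $R\in\mathcal U$, $\varphi\in C_c^\infty(I)$ and $0\le t<t_*$.*

PROOF. The operators $R\in\mathcal U$ with this property form an algebra, because they preserve $C_c^\infty(I)$ and $R\mapsto R^0(t)$ is multiplicative. This algebra contains $L_0$, so only $\theta$ needs checking. The commutation relations give
$$\theta^0(t)=c_tz+\ell_t\partial+\beta t^2\quad\text{(type I)},\qquad \theta^0(t)=(c_tz+\ell_t\partial)^2-\frac{\kappa\ell_t^2}{z^2}\quad\text{(type II)}.$$
We have $c_tz+\ell_t\partial=e^{-c_tz^2/2\ell_t}\,\ell_t\partial\,e^{c_tz^2/2\ell_t}$. Hence $\theta^0(t)p_0=\theta(y)p_0$, by differentiation of (3.1), or by Bessel's equation in (3.2). $\square$

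PROOF OF THEOREM 3.1: SUFFICIENCY. Assume (b). No $z_j$ is real; on the half-line this uses the evenness of $V_1$. Thus $V_0$ is real, and $V_1$ and $1/q$ are bounded on $\mathbb R$. In particular, $P_t$ converges for $t<t_*$.

Fix $t<t_*$ and $\varphi\in C_c^\infty(I)$, and let $\chi$ be the indicator of the support of $\varphi$. The function $v(s,\cdot)=S(s)P_s^0\varphi$ solves (2.1) with initial value $q\varphi$.

For $0\le s\le t$, the operator $R_s=qS(s)$ stays in a bounded subset of a finite-dimensional subspace of $\mathcal U$. We may take this subspace to be stable under $[L_0,\cdot\,]$. Proposition 3.2 gives $q\,v(s,\cdot)=P_s^0\big(R_s^0(-s)\varphi\big)$. Therefore

$$|v(s,z)|\le C\,P_s^0\chi(z),\qquad0\le s\le t,\quad z\in I. \tag{3.7}$$

Let $\tau_l$ be the exit times of $B$ from compact intervals increasing to $I$. By Itô's formula,
$$v(t,z)=E_z\big(e^{-\int_0^tV}(q\varphi)(B_t);\ t<\tau_l\big)+E_z\big(e^{-\int_0^{\tau_l}V}v(t-\tau_l,B_{\tau_l});\ \tau_l\le t\big).$$
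By (3.7) and the strong Markov property, the last term is bounded in absolute value by
$$Ce^{t\sup|V_1|}\,E_z\big(e^{-\int_0^tV_0}\chi(B_t);\ \tau_l\le t<\tau\big).$$
This tends to zero by dominated convergence. Hence

$$P_t(q\varphi)=S(t)P_t^0\varphi, \tag{3.8}$$

which is (3.4). The Gaussian decay of $p_0$ and its $z$-derivatives permits $S(t)$ to be taken outside the integrals in (3.5) and (3.6). What remains is Weber's first exponential integral [19, §13.3] and a Gaussian integral, respectively.

Now let $\Theta=\theta q^2$. It is ad-finite for $L$, and it belongs to $\mathcal U$. The families $Q_tS(t)$ and $S(t)\Theta^0(t)$ both solve $\partial_tT=\delta T$ in a finite-dimensional $\delta$-invariant space, with initial value $\Theta q$. So they are equal. By (3.8) and Proposition 3.2,
$$Q_tP_t(q\varphi)=S(t)\Theta^0(t)P_t^0\varphi=S(t)P_t^0(\Theta\varphi)=P_t(\Theta q\varphi).$$
Since $q$ has no real zeros, this proves (3.3). $\square$

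PROOF OF THEOREM 3.1: NECESSITY. Assume (a). By taking real or imaginary parts, we may suppose that $\Theta$ is real.

*Step 1: $\Theta$ is ad-finite.* Fix a point of $I$. Choose $\varphi_0,\dots,\varphi_N\in C_c^\infty(I)$ with $\varphi_i=z^i$ near that point. The Wronskian of the $P_t\varphi_i$ is nonzero on $[0,\varepsilon)\times I'$, for some $\varepsilon>0$ and some neighborhood $I'$ of the point.

Cramer's rule therefore gives a unique operator $\widetilde Q(t)$ of order at most $N$ on $I'$ such that $\widetilde Q(t)P_t\varphi_i=P_t(\Theta\varphi_i)$ for all $i$. Its coefficients are smooth on $[0,\varepsilon)\times I'$. By uniqueness, it agrees with $Q_t$ at all small times of the given sequence.

For any $\varphi$, the smooth function $P_t(\Theta\varphi)-\widetilde Q(t)P_t\varphi$ thus vanishes along a sequence $t\downarrow0$. By Rolle's theorem, all its $t$-derivatives vanish at $t=0$. In terms of formal Taylor series, $e^{tL}\Theta=\widetilde Q(t)e^{tL}$. So $\operatorname{ad}^k\Theta=\partial_t^k\widetilde Q(0)$ has order at most $N$ on $I'$. The point was arbitrary, and Lemma 2.3 applies.

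All the conclusions of Section 2.1 are now available for the algebra $\mathcal A$ generated by $L$ and $\Theta$.

*Step 2: a finite endpoint of $I$ cannot be ordinary.* Fix a small time $t$ at which (3.3) holds, and put $\mathcal F=P_tC_c^\infty(I)$. Since $p$ is symmetric, transposing (3.3) gives $\Theta P_t\varphi=P_tQ_t^\dagger\varphi$. Also $LP_t\varphi=P_tL\varphi$. So $\mathcal F$ is stable under $\mathcal A$.

Suppose that a finite endpoint is ordinary. We may take it to be the left endpoint and to lie at $0$. Then $V=m(m+1)z^{-2}+\widetilde V$, where $m\ge0$ is an integer and $\widetilde V$ is analytic at $0$.

Take $\varphi\in C_c^\infty(I)$, and choose $\varepsilon\in I$ to the left of its support. Let $Z$ be the Bessel process with generator $\partial^2+2(m+1)z^{-1}\partial$, and let $H$ be its hitting time of $\varepsilon$. The strong Markov property and the Doob transform by $z^{m+1}$ give, for $0<z<\varepsilon$,
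$$P_t\varphi(z)=\Big(\frac z\varepsilon\Big)^{m+1}E_z\big(e^{-\int_0^H\widetilde V(Z_s)\,ds}\,P_{t-H}\varphi(\varepsilon);\ H\le t\big).$$
Thus every element of $\mathcal F$ is $O(z^{m+1})$ at $0$.

The probability that $H\le t/2$ is at least its positive value for $Z_0=0$. So if $\varphi\ge0$ is nonzero, then $P_t\varphi\asymp z^{m+1}$, meaning that the ratio is bounded above and away from zero. Multiplying by an element of $\mathcal A_0$ supplied by (Z), we find $v\in\mathcal F$ with

$$|v(z)|\asymp z^{m+1+l}\quad\text{as }z\downarrow0,\qquad l\text{ odd}. \tag{3.9}$$

We show that this is impossible. Let $\psi\sim z^{m+1}$ be the Frobenius solution of $L\psi=0$. Near $0$, define
$$Gh(z)=\psi(z)\int_0^z\psi(y)^{-2}\int_0^y\psi(y')h(y')\,dy'\,dy .$$
Then $LGh=h$. For $e\ge m+1$, the operator $G$ takes $O(z^e)$ to $O(z^{e+2})$. It takes a function asymptotic to $z^e$ to one asymptotic to a positive multiple of $z^{e+2}$.

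For $h\in\mathcal F$, the function $h-GLh$ is annihilated by $L$ and is $O(z^{m+1})$. It is therefore a multiple of $\psi$. Applying this to $v,Lv,L^2v,\dots$ gives, for each $k$,
$$v=\sum_{i<k}b_iG^i\psi+O(z^{m+1+2k}),\qquad G^i\psi\asymp z^{m+1+2i}.$$
This contradicts (3.9) as soon as $2k>l$.

*Step 3: conclusion.* At most one point is not ordinary. So either $I=\mathbb R$, or $r=2$ and $I$ is a half-line ending at $z_0$.

Let $I=\mathbb R$. If $r=1$, then $V$ is of type I. If $r=2$, then $z_0$ is the mean of the roots of the real polynomial $\Theta$, so it is real. Smoothness of $V$ forces $\kappa=0$, and $V$ is again of type I.

In the remaining case we may take $I=(0,\infty)$, with $V$ of type II. As $V_1$ is bounded, $P_t^0$ converges for small $t$. Fix such a $t<t_*$, a point $z$, and a nonzero test function $\varphi\ge0$. Let $F(\kappa')$ be the value of $P_t^0\varphi(z)$ with $\kappa'$ in place of $\kappa$. This is the Laplace transform of a positive measure on $[0,\infty)$, and it converges for $\kappa'\ge\kappa$.

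If $\kappa<-\frac14$, then $F$ is differentiable at $-\frac14$. However, (3.2) and the identity $\partial_\nu I_\nu|_{\nu=0}=-K_0$ give
$$F(-\tfrac14+\nu^2)=F(-\tfrac14)-C\nu+O(\nu^2),\qquad C>0,$$
as $\nu\downarrow0$. This rules out differentiability. Hence $\kappa\ge-\frac14$. $\square$

3.1. *Choosing the stationary solution.* In the present variables, the symmetry solution of [7, Theorem 3.1] is
$$U_\lambda(z,t)=\frac1{\sqrt{1+4\lambda t}}\exp\Big(-\frac{\lambda(z^2+4\mu t^2)}{1+4\lambda t}\Big)u_0\Big(\frac z{1+4\lambda t}\Big),\qquad L_0u_0=0 .$$
The next result extends (1.4) to $V_1\neq0$. In the setting of [7], it also says exactly which $u_0$ produces the kernel of (1.2).

COROLLARY 3.3. *Assume the half-line case of (b), with $\alpha=0$. Let $u_0$ be a multiple of $z^{1/2}I_\nu(\sqrt\mu\,z)$, or of $z^{\nu+1/2}$ if $\mu=0$. Then for $\lambda,t>0$,*
$$\int_0^\infty e^{-\lambda y^2}u_0(y)q(y)\,p(t,z,y)\,dy=S(t)U_\lambda(z,t).$$
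*If $V_1=0$, so that $q=1$ and $S(t)=1$, then no other stationary solution satisfies this identity.*

PROOF. The identity follows from (3.4) and Weber's second exponential integral [19, §13.31], or from (3.5) if $\mu=0$.

Now let $V_1=0$. Since $\xi^{-\nu}I_\nu(\xi)$ is increasing, we have $p_0(t,z,y)\le e^{1/4t}z^{\nu+1/2}p_0(t,1,y)$ for $z\le1$. So the integral, if it converges, is $O(z^{\nu+1/2})$ at $0$. The function $U_\lambda$ satisfies this bound only when $u_0$ does, and that singles out the stated solutions. $\square$

**4. Examples and joint densities.**

EXAMPLE 4.1. Let $H_l$ be the Hermite polynomials and put
$$V=z^2-2\big(\log(H_lH_{l+1}'-H_l'H_{l+1})\big)'',\qquad l\ge1.$$
This potential is of type I [14]. The polynomial inside the logarithm has degree $2l$, and it is positive on $\mathbb R$ by the Christoffel–Darboux formula. We thus have infinitely many inequivalent equations which satisfy Theorem 3.1 and have no nontrivial point symmetry. Their kernels are among those studied in [15].

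EXAMPLE 4.2. Consider
$$dX_t=\frac{1-X_t}{1+X_t}\,dt+\sqrt{2X_t}\,dW_t,\qquad g(x)=\frac{\nu^2}4\Big(x+\frac1x\Big),\qquad\nu\ge0 .$$
The scale density $(1+x)^2/x$ is integrable at neither end of $(0,\infty)$, so $\zeta=\infty$. Here $z=2\sqrt x$, $\rho=x^{1/4}/(1+x)$ and
$$V=\frac{\nu^2z^2}{16}+\frac{\nu^2-1/4}{z^2}+\frac2{(z-2i)^2}+\frac2{(z+2i)^2}.$$
Condition (2.3) reads $V_0'(\pm2i)=4(\pm4i)^{-3}$, and it holds for every $\nu$. The equation has no nontrivial point symmetry, but Theorem 3.1 applies.

Return to the variable $x$ and conjugate by $x^{1/4}$, so that $L_0=x\partial_x^2+\partial_x-g$. Normalize $q$ to be $1+x$. With
$$T_1=x\partial_x+\frac1{1+x},\qquad T_2=L_0+\frac{\nu^2x}2-\frac x{1+x}\partial_x,$$
one finds $\delta q=2T_1$, $\delta T_1=T_2$ and $\delta T_2=\nu^2T_1$. Put $c=\cosh(\nu t/2)$ and $b=2\nu^{-1}\sinh(\nu t/2)$. Then
$$S(t)=1+x+2bc\,T_1+b^2T_2 .$$
By (3.4), the kernel of (1.2) with respect to $dy$ is

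$$\frac{e^{-c(x+y)/b}}{b(1+y)^2}\Big[\big((1+x)(1+y)+bc\big)I_\nu\Big(\frac{2\sqrt{xy}}b\Big)-b\sqrt{xy}\;I_\nu'\Big(\frac{2\sqrt{xy}}b\Big)\Big]. \tag{4.1}$$

As a function of $\nu^2/4$, this is the Laplace transform, in its second variable, of the joint law of $X_t$ and $\int_0^t(X_s+X_s^{-1})\,ds$. At $\nu=0$, where $b=t$ and $c=1$, it is the transition density of $X$.

EXAMPLE 4.3. For $a=\sigma x$ on $(0,\infty)$, the third Riccati family in [7, equation (2.13)] corresponds to $V=\alpha z^2+\beta z+\mu$ on $I=(0,\infty)$. Its treatment is postponed there. These equations have transform symmetries, by Theorem 2.2. If $\beta\ne0$, however, $V$ is not even. So by Theorem 3.1, no symmetry of any order gives (1.5) for the kernel of (1.2). The same conclusion holds for every potential when $I$ is bounded.

Theorem 3.1 describes the reach of the transform method, and it does not exclude explicit formulas obtained by other means. Its scope is one-dimensional, time-homogeneous diffusions killed on leaving $J$. We have not classified other boundary conditions or the higher-dimensional case.
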